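\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathfrak{C}}
\newcommand{\UNR}{\mathrm{UN}^{\to}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sk}[1]{\langle #1 \rangle}
\newcommand{\from}{\leftarrow}
\newcommand{\sfrom}{\mathrel{{}^{*}{\leftarrow}}}

\title{From Modularity to Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property of term rewrite systems is modular if it is preserved under
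disjoint union, and persistent if it is preserved when sorts are removed.
Zantema showed that persistent component-closed properties are modular. We
settle the converse. It fails in general: termination with random descent is
modular but not persistent. It holds for every property that is local and
qualitative, two conditions on abstract rewrite systems that are met by
confluence, termination, normalization and the unique normal form properties.
The proof reduces the removal of sorts to disjoint unions, so modularity
theorems can be applied without reopening their proofs. In particular,
completeness, the normal form property and unique normalization are persistent
for left-linear systems. We also characterize persistence exactly, and show
that the reduction does not extend from sorts to arbitrary layer systems.
\end{abstract}

\section{Introduction}

Toyama~\cite{T87} proved that confluence is \emph{modular}: it is preserved by
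unions of term rewrite systems (TRSs) that have no function symbols in common.
Corresponding theorems are known for unique normal forms~\cite{M89} and, under
restrictions on the rules, for termination~\cite{R87},
completeness~\cite{TKB95}, and further properties related to normal
forms~\cite{M90,Ma96}. Few systems split into disjoint parts, however. A more
flexible technique is to attach sorts to a TRS and to analyze only its
well-sorted terms. Zantema~\cite{Z94} called a property \emph{persistent} if
this is sound.

Zantema also showed that every persistent property which can be checked on
connected components is modular. This raises the question whether the two
notions coincide. Van de Pol~\cite{vdP92} obtained the converse under the
stronger hypothesis that the property is modular for \emph{many-sorted} systems.
The classical modularity theorems are about systems with one sort, and we know of
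no answer for this case. Persistence has instead been established property by
property, by reworking modularity proofs~\cite{Z94,AT97,MO00}. The layer systems
of Felgenhauer, Middeldorp, Zankl and van Oostrom~\cite{FMZO15} remove this
duplication of effort for confluence. Their article closes by asking how to
treat other properties, such as termination and unique normal forms.

In this article we answer the question about persistence.
\begin{enumerate}
\item Modularity does not imply persistence (Theorem~\ref{thm-counter}). The
counterexample is termination combined with random descent, and one linear rule
witnesses the failure.
\item Modularity does imply persistence for all \emph{local} and
\emph{qualitative} properties (Theorem~\ref{thm-main}). These conditions concern
only abstract rewrite systems and take a few lines to check for the standard
properties. The implication also holds within the classes of left-linear,
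non-duplicating and non-collapsing TRSs.
\item A local property is persistent if and only if it is modular and is
preserved by adding free unary symbols between sorts (Theorem~\ref{thm-exact}).
Moreover, modularity for two sorts implies persistence for any finite number of
sorts (Theorem~\ref{thm-two}).
\end{enumerate}
Thus the persistence of confluence is a consequence of the \emph{statement} of
Toyama's theorem. In the same way, the theorem of Toyama, Klop and
Barendregt~\cite{TKB95} implies that completeness is persistent for left-linear
systems.

Section~\ref{sec-prelim} fixes terminology. Section~\ref{sec-properties} defines
local and qualitative properties and gives the counterexample. The positive
results are proved in Section~\ref{sec-main} and applied in
Section~\ref{sec-applications}. Section~\ref{sec-related} compares them with
earlier work and shows that they have no analogue for layer systems in general.
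Section~\ref{sec-conclusion} lists what remains open.

\section{Preliminaries}
\label{sec-prelim}

For background on rewriting see~\cite{BN98}. An abstract rewrite system (ARS) is
a set with a binary relation $\to$. We write $\to^=$, $\to^*$ and $\to^n$ for its
reflexive closure, its reflexive transitive closure and its $n$-th power. The
\emph{components} of an ARS are its conversion classes. A subset is
\emph{closed} if it contains all reducts of its elements, and we then regard it
as an ARS. An ARS \emph{embeds} in another if it is isomorphic to a closed subset
of it. A \emph{property} is a class of ARSs that is closed under isomorphism.

We use the abbreviations SN (termination), WN (every object has a normal form),
CR (confluence) and WCR (local confluence). An ARS is \emph{complete} if it is SN
and CR. It is UN if convertible normal forms are equal, $\UNR$ if no object
rewrites to two distinct normal forms, and NF if every object that is convertible
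to a normal form rewrites to it.

A TRS $\RR$ has a non-empty countable set $S$ of sorts, a countable signature
$\FF$ of symbols $f : \alpha_1 \times \dots \times \alpha_n \to \alpha$, pairwise
disjoint countably infinite sets $\VV_\alpha$ of variables, and a set of rules,
which may be infinite. In a rule $\ell \to r$ both sides are well-sorted terms of
the same sort, $\ell$ is not a variable, and all variables of $r$ occur in
$\ell$. We let $\VV = \bigcup_\alpha \VV_\alpha$, and $|t|_x$ is the number of
occurrences of $x$ in $t$. The rule is left-linear if $|\ell|_x \leqslant 1$ for
all $x$, non-duplicating if $|r|_x \leqslant |\ell|_x$ for all $x$, and
non-collapsing if $r \notin \VV$.

We identify $\RR$ with the ARS of its well-sorted terms. Up to isomorphism this
ARS does not depend on the choice of the sets $\VV_\alpha$, and we change them
freely. For $\Sigma \subseteq S$, the terms whose sort lies in $\Sigma$ form an
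ARS $\RR\res\Sigma$, which is a union of components. We write $\RR\res\alpha$ for
$\RR\res\{\alpha\}$.

For a surjection $h : S \to S'$, the TRS $h(\RR)$ is obtained by replacing each
sort $\alpha$ by $h(\alpha)$. If $S'$ is a singleton we get the underlying
one-sorted TRS $\Theta(\RR)$. A $\Theta(\RR)$-step from a well-sorted term is an
$\RR$-step, so $\RR$ embeds in $\Theta(\RR)$. The union of TRSs is formed by
uniting sorts, symbols and rules, a shared sort having the same variables in all
of them. TRSs are \emph{disjoint} if they share no function symbols.

Throughout, $\KK$ denotes the class of TRSs whose rules satisfy a fixed
selection, possibly empty, of the three conditions \emph{left-linear},
\emph{non-duplicating} and \emph{non-collapsing}. Membership in $\KK$ is
preserved by unions, by renaming sorts and by adding symbols.

\begin{definition}
A property $P$ is \emph{$n$-modular on $\KK$} if for all disjoint
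$\RR_1,\RR_2 \in \KK$ over the same set of $n$ sorts, $\RR_1 \cup \RR_2$ has $P$
if and only if $\RR_1$ and $\RR_2$ have $P$. \emph{Modular} means $1$-modular.
The property is \emph{persistent on $\KK$} if every $\RR \in \KK$ has $P$ if and
only if $\Theta(\RR)$ has $P$. We omit $\KK$ if it is the class of all TRSs.
\end{definition}

\section{Local and Qualitative Properties}
\label{sec-properties}

This section introduces the two conditions used in the main theorem and shows
that the first one alone is not enough.

\begin{definition}
A property $P$ is \emph{component closed} if an ARS has $P$ exactly when all its
components have $P$. It is \emph{hereditary} if it passes from an ARS to its
closed subsets. It is \emph{local} if it is component closed and hereditary, and
holds for every ARS that is the union of a directed family of closed subsets
having $P$.
\end{definition}

For hereditary properties, one direction of modularity and of persistence is
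automatic, since $\RR_i$ embeds in $\RR_1 \cup \RR_2$ and $\RR$ embeds in
$\Theta(\RR)$. Note also that a single variable is a closed subset of any TRS.
Hence a hereditary, component-closed property that holds for some TRS holds for
every ARS without steps.

\begin{definition}
Let $A$ be a closed subset of an ARS $B$. A \emph{retraction} is a map
$\pi : B \to A$ that is the identity on $A$ and satisfies, for all $b,b' \in B$,
\[
b \to^* \pi(b) \qquad\text{and}\qquad
b \to b' \ \text{ implies } \ \pi(b) \to^= \pi(b').
\]
A property $P$ is \emph{qualitative} if it passes from $A$ to $B$ whenever there
is such a retraction and $B$ is terminating if $A$ is.
\end{definition}

Informally, $B$ adds detours to $A$, and a qualitative property does not notice
them.

\begin{lemma}
\label{lem-standard}
The properties \textup{SN, WN, CR, WCR, UN,} $\UNR$ and \textup{NF}, and all their
conjunctions, are local and qualitative.
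\end{lemma}

\begin{proof}
Each of the seven properties says that whenever finitely many objects are linked
by a finite conversion of a certain shape, some statement about their reducts
holds. Such a statement has the same truth value in every closed subset that
contains the objects. A finite conversion lies within one component, and within
one member of a directed union. Hence the properties are local.

Let $\pi : B \to A$ be a retraction. For SN there is nothing to show. A peak
$b_1 \sfrom b \to^* b_2$ is mapped to a peak in $A$, and a common reduct of
$\pi(b_1)$ and $\pi(b_2)$ is one of $b_1$ and $b_2$. This proves the claim for
CR, and likewise for WCR. The normal forms of $B$ are exactly those of $A$,
because $A$ is closed and $b \to^* \pi(b)$. As $\pi$ preserves reductions and
conversions, the claims for WN, UN, $\UNR$ and NF follow. Both conditions are
clearly preserved by conjunction.
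\end{proof}

We turn to the counterexample. An ARS is \emph{graded} if it is complete and all
reductions from an object to its normal form have the same length. These are the
terminating ARSs with \emph{random descent}~\cite{N42,vO07}. Being graded is a
local property, by the argument above. It is not qualitative: the ARS with steps
$b \to a$ and $b \to b' \to a$ retracts onto $\{a\}$. Call a local peak
$t \from s \to u$ \emph{balanced} if $t \to^n v$ and $u \to^n v$ for some $v$ and
$n$. The following characterization is well known.

\begin{lemma}
\label{lem-graded}
An ARS is graded if and only if it is terminating and all local peaks are
balanced.
\end{lemma}

\begin{proof}
In a graded ARS, $t$ and $u$ reach the normal form of $s$ in equally many steps.
Conversely, Newman's lemma gives completeness. By well-founded induction assume
that every proper reduct $t$ of $s$ has a unique distance $d(t)$ to its normal
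form. For a balanced peak $t \from s \to u$ we get $d(t) = n + d(v) = d(u)$, so
$s$ has a unique distance as well.
\end{proof}

\begin{theorem}
\label{thm-counter}
Being graded is modular, but it is not persistent on any of the classes $\KK$.
\end{theorem}

\begin{proof}
Let $\ell \to r$ be a rule of a graded \emph{one-sorted} TRS and let $x$ be a
variable. Consider the substitutions $\sigma = \{x \mapsto \ell\}$ and
$\tau = \{x \mapsto r\}$. We have
\[
\ell\sigma \to r\sigma \to^{|r|_x} r\tau
\qquad\text{and}\qquad
\ell\sigma \to^{|\ell|_x} \ell\tau \to r\tau .
\]
Both reductions extend to the normal form of $r\tau$, so $|\ell|_x = |r|_x$.

Now let $\RR_1$ and $\RR_2$ be disjoint graded one-sorted TRSs. They are
terminating and, as just shown, non-duplicating. By the theorem of
Rusinowitch~\cite{R87}, the disjoint union of two such systems is terminating. We
check that its local peaks are balanced.
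\begin{itemize}
\item A peak of steps at parallel positions closes with one step on each side.
\item Suppose that one step contracts $\ell\sigma$ to $r\sigma$ and the other
takes place at or below an occurrence of the variable $x$ in $\ell$. Let
$\sigma'$ result from performing the inner step in $\sigma(x)$. The outer
reduct reaches $r\sigma'$ in $|r|_x$ steps. The inner reduct reaches
$\ell\sigma'$ in $|\ell|_x - 1$ steps and $r\sigma'$ in one more. These numbers
agree.
\item Any other peak is an instance, in some context, of a critical peak. By
disjointness this is a critical peak of $\RR_1$ or of $\RR_2$, and it is
balanced by Lemma~\ref{lem-graded}.
\end{itemize}
So $\RR_1 \cup \RR_2$ is graded by Lemma~\ref{lem-graded}.

To refute persistence take two sorts $\alpha$ and $\beta$, symbols
$\m f : \alpha \to \beta$ and $\m a : \beta$, and the single rule
$\m f(x) \to \m a$. This TRS belongs to every $\KK$. All its steps are of the
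form $\m f(y) \to \m a$ with $y \in \VV_\alpha$, so it is graded. Without sorts we
have both $\m f(\m f(x)) \to \m a$ and
$\m f(\m f(x)) \to \m f(\m a) \to \m a$.
\end{proof}

The example does not depend on $\alpha$ having no ground terms, as a constant of
that sort may be added. What matters is that no term of sort $\alpha$ is
reducible.

\section{Persistence by Modularity}
\label{sec-main}

We first state the three positive results. The proofs occupy the rest of the
section.

\begin{theorem}
\label{thm-main}
Let $P$ be local and qualitative. Then $P$ is persistent on $\KK$ if and only if
it is modular on $\KK$.
\end{theorem}

The second result shows that the obstacle met in Theorem~\ref{thm-counter} is the
only one.

\begin{definition}
For a TRS $\RR$, let $\RR^{\m c}$ be obtained by adding a fresh symbol
$\m c_{\beta\alpha} : \beta \to \alpha$ for every pair of sorts, and no rules.
These symbols are called \emph{casts}. A property $P$ is \emph{cast stable on
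$\KK$} if $\RR^{\m c}$ has $P$ whenever $\RR \in \KK$ has $P$.
\end{definition}

\begin{theorem}
\label{thm-exact}
Let $P$ be local. Then $P$ is persistent on $\KK$ if and only if it is modular
and cast stable on $\KK$.
\end{theorem}

The third result makes no assumption about directed unions. By
Theorem~\ref{thm-counter}, the number two in it cannot be lowered.

\begin{theorem}
\label{thm-two}
Let $P$ be hereditary and component closed. Then $P$ is persistent for the TRSs
in $\KK$ with finitely many sorts if and only if it is $2$-modular on $\KK$.
\end{theorem}

Three constructions are used. Section~\ref{sec-covers} unfolds $\Theta(\RR)$ into
a union of disjoint copies of $\RR$. The copies can be arranged in a tree, so that
they are attached along one sort at a time. Section~\ref{sec-blocks} turns a union
along one sort into an ordinary disjoint union. This accounts only for the terms
of the shared sort, and casts are needed to reach the others.
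Section~\ref{sec-casts} shows that for qualitative properties casts can themselves
be simulated by a disjoint union. Section~\ref{sec-proofs} combines the pieces.

\subsection{Covers}
\label{sec-covers}

\begin{definition}
Let $h : S \to S'$ be surjective. A \emph{cover} of $h$ consists of a countable
set $W$, a map $p : W \to S'$, and a countable family $(e_i)_{i \in I}$ of
injections $e_i : S \to W$ such that $p \circ e_i = h$ and
\begin{quote}
for all $w \in W$ and $\alpha \in S$ with $h(\alpha) = p(w)$ there is exactly one
$i \in I$ with $e_i(\alpha) = w$.
\end{quote}
Given a TRS $\RR$ with sorts $S$, let $\RR_i$ be its copy with symbols $f_i$,
variables $x_i$, and sorts renamed by $e_i$. We let
$\widetilde\RR = \bigcup_{i \in I} \RR_i$. Its variables of sort $w$ are all
$x_i$ with $x \in \VV_\alpha$ and $e_i(\alpha) = w$.
\end{definition}

\begin{lemma}
\label{lem-cover}
For every $w \in W$, erasing indices is an isomorphism from
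$\widetilde\RR\res w$ to $h(\RR)\res p(w)$.
\end{lemma}

\begin{proof}
We show by induction that every term $t$ of sort $p(w)$ in $h(\RR)$ has exactly
one preimage $t^w$ of sort $w$. The root of $t$, whether a function symbol or a
variable, has a result sort $\alpha$ in $\RR$ with $h(\alpha) = p(w)$. It must
receive the unique index $i$ with $e_i(\alpha) = w$. If its argument sorts in
$\RR$ are $\alpha_1,\dots,\alpha_n$, then the $j$-th argument of $t$ has sort
$h(\alpha_j) = p(e_i(\alpha_j))$ in $h(\RR)$, and the induction hypothesis applies
to it.

Erasing indices maps steps to steps. For the converse, let $s$ be an $\RR$-term
of sort $\alpha$, let $e_i(\alpha) = w$, and let $\theta$ be a substitution of
$h(\RR)$. Define $\theta_i(x_i) = \theta(x)^{e_i(\gamma)}$ for
$x \in \VV_\gamma$. Induction on $s$ gives $(s\theta)^w = s_i\theta_i$, where
$s_i$ is the copy of $s$ in $\RR_i$. Applying this to both sides of a rule shows
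that root steps lift. The indices of a context, and the sort of its hole, do not
depend on the term placed in the hole. Hence all steps lift.
\end{proof}

Let $G$ be the free group generated by $S$. The \emph{tree cover} of the map
from $S$ to a singleton has $W = I = G$ and $e_g(\alpha) = g\alpha$. It is a cover
because $g\alpha = w$ has the unique solution $g = w\alpha^{-1}$.

\begin{example}
For $\m f : \alpha \to \beta$ and $x \in \VV_\alpha$, the ill-sorted term
$\m f(\m f(x))$ lifts at the sort $1 \in G$ to $\m f_g(\m f_{g'}(x_{g'}))$, where
$g = \beta^{-1}$ and $g' = \beta^{-1}\alpha\beta^{-1}$. The copies $\RR_g$ and
$\RR_{g'}$ share the sort $g\alpha = g'\beta$.
\end{example}

\begin{lemma}
\label{lem-leaf}
Every finite non-empty set $\Gamma \subseteq G$ contains an element $g$ such that
$\RR_g$ shares at most one sort with
$\bigcup_{g' \in \Gamma \setminus \{g\}} \RR_{g'}$.
\end{lemma}

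\begin{proof}
Choose $g \in \Gamma$ whose reduced word is longest. Suppose that
$g\alpha = g'\beta$ with $g' \in \Gamma \setminus \{g\}$. Then $\alpha \neq \beta$
and $g' = g\alpha\beta^{-1}$. Unless the word $g$ ends in $\alpha^{-1}$, the word
$g\alpha\beta^{-1}$ is reduced and longer than $g$. So $\alpha$ is determined by
the last letter of $g$.
\end{proof}

\subsection{Blocks}
\label{sec-blocks}

Next we hide all sorts outside a non-empty set $\Sigma \subseteq S$. A
\emph{$\Sigma$-term} is a term whose sort lies in $\Sigma$, and similarly for
variables and steps.

\begin{definition}
A step $s \to_\RR t$ is \emph{$\Sigma$-basic} if $\RR$ is not left-linear, or no
$\Sigma$-variable occurs twice in $s$.
\end{definition}

Every step is obtained from a $\Sigma$-basic one by substituting
$\Sigma$-variables for $\Sigma$-variables. Indeed, if $\RR$ is left-linear then
renaming the variable occurrences of $s$ apart does not destroy any redex.

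\begin{definition}
A non-variable $\Sigma$-term $t$ can be written uniquely as $B[t_1,\dots,t_n]$,
where $t_1,\dots,t_n$ are its maximal proper subterms with sorts in $\Sigma$. The
context $B$, with sorted holes, is a \emph{block}. Variables with sorts outside
$\Sigma$ remain part of the block. We regard blocks as function symbols over the
sorts $\Sigma$ and define $x^\flat = x$ and
$t^\flat = B(t_1^\flat,\dots,t_n^\flat)$. The TRS $\RR^\flat$ has the sorts
$\Sigma$, the blocks as symbols, and a rule $s^\flat \to t^\flat$ for every
$\Sigma$-basic step $s \to_\RR t$ between $\Sigma$-terms.
\end{definition}

If $\RR \in \KK$ then $\RR^\flat \in \KK$. Left-linearity is ensured by the use of
basic steps. Steps of a non-duplicating TRS do not increase the number of
occurrences of any variable, and steps of a non-collapsing TRS do not end in a
variable.

\begin{lemma}
\label{lem-blocks}
Let $\RR_1$ and $\RR_2$ be disjoint TRSs whose sets of sorts intersect in
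$\Sigma$. Then $\RR_1^\flat$ and $\RR_2^\flat$ are disjoint, and
\[
\RR_i\res\Sigma \cong \RR_i^\flat
\qquad\text{and}\qquad
(\RR_1 \cup \RR_2)\res\Sigma \cong \RR_1^\flat \cup \RR_2^\flat .
\]
\end{lemma}

\begin{proof}
The first isomorphism is the special case of the second in which the other system
has sorts $\Sigma$ and no symbols. Let $\FF_i$ be the signature of $\RR_i$. If a
symbol of $\FF_1$ is directly above or below a symbol of $\FF_2$ in a term, the
lower one has its result sort in $\Sigma$. Hence every block of
$\RR_1 \cup \RR_2$ is a block of exactly one $\RR_i$, and $t \mapsto t^\flat$ is a
bijection between the two sets of terms in question. It commutes with
substitutions for $\Sigma$-variables and with filling holes whose sort is in
$\Sigma$. Therefore $s^\flat \to t^\flat$ implies $s \to t$.

Conversely, let $s \to t$ be a $\Sigma$-step at position $p$ with a rule of
$\RR_i$. Let $q$ be the longest prefix of $p$ such that $s|_q$ is a
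$\Sigma$-term. All symbols on the path from $q$ to $p$ belong to $\FF_i$. In
$s|_q$, replace the maximal subterms whose root is in the other signature by
fresh variables, using equal variables for equal subterms. These subterms are
$\Sigma$-terms. None of them contains a position of the path or a function
position of the left-hand side. So we obtain an $\RR_i$-term $s_0$ and a step
$s_0 \to_{\RR_i} t_0$, of which $s|_q \to t|_q$ is an instance by a substitution
for $\Sigma$-variables. The step $s_0 \to t_0$ is in turn such an instance of a
$\Sigma$-basic step. Hence $s^\flat \to t^\flat$ by a rule of $\RR_i^\flat$.
\end{proof}

\begin{lemma}
\label{lem-amalgam}
Let $P$ be hereditary and component closed, and modular and cast stable on $\KK$.
Let $\RR_1,\RR_2 \in \KK$ be disjoint TRSs that share at most one sort. If both
have $P$ then so does $\RR_1 \cup \RR_2$.
\end{lemma}

\begin{proof}
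If no sort is shared, the ARS of the union is the disjoint union of the two ARSs.
So let $\sigma$ be the shared sort. Put $\QQ_i = \RR_i^{\m c}$, using different
casts for $i = 1,2$, and let $\QQ = \QQ_1 \cup \QQ_2$. Each $\QQ_i$ has $P$ by
cast stability. We apply Lemma~\ref{lem-blocks} with $\Sigma = \{\sigma\}$. The
one-sorted systems $\QQ_i^\flat \cong \QQ_i\res\sigma$ have $P$, and by modularity
so does $\QQ\res\sigma \cong \QQ_1^\flat \cup \QQ_2^\flat$. For any sort $\beta$,
the map $t \mapsto \m c_{\beta\sigma}(t)$ embeds $\QQ\res\beta$ in
$\QQ\res\sigma$, because casts occur in no rule. Hence $\QQ$ has $P$, and
$\RR_1 \cup \RR_2$ embeds in $\QQ$.
\end{proof}

\subsection{Casts}
\label{sec-casts}

In this subsection we fix $\RR \in \KK$ and simulate $\RR^{\m c}$ by a disjoint
union of one-sorted systems. Each of them must contain a copy of $\RR$, and must
have the property under consideration on \emph{all} its terms. The latter is the
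difficulty, because one-sorted terms can be nested in ways that the sorts forbid.
We resolve it by adding rules that erase the unwanted nestings.

\begin{definition}
A \emph{skeleton} is obtained from an $\RR$-term by replacing every variable
occurrence by a hole of the same sort. In particular a single hole is a skeleton.
The one-sorted TRS $\HH$ has the variables $\VV$, a constant $\bot$, and an
$n$-ary symbol $\sk K$ for each skeleton $K$ with $n$ holes. For an $\RR$-term
$t = K[x_1,\dots,x_n]$ with skeleton $K$ we write $\sk t$ for
$\sk K(x_1,\dots,x_n)$. The rules of $\HH$ are
\begin{align}
\sk s &\to \sk t \tag{H1} \\
\sk K(x_1,\dots,\sk{K'}(y_1,\dots,y_m),\dots,x_n)
 &\to \sk K(x_1,\dots,\bot,\dots,x_n) \tag{H2}
\end{align}
for all $S$-basic steps $s \to_\RR t$, all skeletons $K$ and $K'$, and all
argument positions of $\sk K$. The variables in the left-hand side of (H2) are
pairwise distinct. We let $\HH'$ be a disjoint copy of $\HH$.
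\end{definition}

All rules of $\HH$ are non-collapsing, and the rules (H2) are left-linear and
non-duplicating. So $\HH \in \KK$.

To describe the (H1)-steps, we regard a pair $(u,\alpha)$, where $u$ is a term of
$\HH \cup \HH'$, as a variable of sort $\alpha$. If the holes of $K$ have the
sorts $\alpha_1,\dots,\alpha_n$, then to $u = \sk K(u_1,\dots,u_n)$ we associate
the $\RR$-term
\[
\widehat u = K[(u_1,\alpha_1),\dots,(u_n,\alpha_n)] .
\]
This is a bijection between the terms with a root of the form $\sk K$ and the
$\RR$-terms over these variables.

\begin{lemma}
\label{lem-hat}
There is an \textup{(H1)}-step $u \to v$ at the root if and only if
$\widehat u \to_\RR \widehat v$.
\end{lemma}

\begin{proof}
For a one-sorted substitution $\theta$ define
$\widehat\theta(x) = (\theta(x),\alpha)$ for $x \in \VV_\alpha$. Every
sort-preserving map from $\VV$ to the new variables has this form, and
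$\widehat{\sk s\theta} = s\widehat\theta$ for all $\RR$-terms $s$. The root steps
by (H1) are the pairs $\sk s\theta \to \sk t\theta$ for $S$-basic steps
$s \to t$. The $\RR$-steps over the new variables are the pairs
$s\widehat\theta \to t\widehat\theta$ for the same basic steps.
\end{proof}

\begin{lemma}
\label{lem-host}
Let $P$ be hereditary, component closed and qualitative. If $\RR$ has $P$ then
$\HH$ has $P$.
\end{lemma}

\begin{proof}
Let $A$ consist of $\VV \cup \{\bot\}$ and all terms $\sk K(u_1,\dots,u_n)$ with
$u_1,\dots,u_n \in \VV \cup \{\bot\}$. The only steps from terms in $A$ are root
steps by (H1), and $A$ is closed. By Lemma~\ref{lem-hat}, $A$ is the disjoint union
of the isolated points $\VV \cup \{\bot\}$ and a copy of $\RR$, whose variables of
sort $\alpha$ are the pairs in $(\VV \cup \{\bot\}) \times \{\alpha\}$. Hence $A$
has $P$.

Let $\pi$ fix $\VV \cup \{\bot\}$, and let it replace every non-variable argument
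of a term $\sk K(u_1,\dots,u_n)$ by $\bot$. Then $\pi$ is the identity on $A$, and
$u \to^* \pi(u) \in A$ by (H2). Consider a step $u \to v$. If it is a root step by
(H1), then $\pi(u) \to \pi(v)$ by the same rule, since all arguments of both sides
of the rule are variables. Any other step replaces a non-variable argument of $u$
by a non-variable term, because $\HH$ is non-collapsing. In that case
$\pi(u) = \pi(v)$. So $\pi$ is a retraction.

It remains to show that $\HH$ is terminating if $A$ is. Suppose not, and take an
infinite reduction from a term of minimal height. No step of $\HH$ increases the
height. The reduction contains only finitely many root steps by (H1), since $\pi$
maps them to steps of $A$ and all other steps to equalities. After the last of
them, each root step by (H2) turns an argument into $\bot$ for good, so there are
only finitely many of those. From then on some argument is rewritten infinitely
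often, which contradicts minimality.
\end{proof}

\begin{lemma}
\label{lem-alternate}
The TRS $\RR^{\m c}$ embeds in $\HH \cup \HH'$.
\end{lemma}

\begin{proof}
A term $t$ of $\RR^{\m c}$ can be written uniquely as $K[t_1,\dots,t_n]$, where
$K$ is a skeleton and each $t_j$ is a variable or has a cast at the root. Define
\[
E(t) = \sk K(D(t_1),\dots,D(t_n)), \qquad
D(x) = x, \qquad D(\m c_{\beta\alpha}(s)) = E'(s),
\]
and define $E'$ and $D'$ in the same way with the roles of $\HH$ and $\HH'$
exchanged. The index $\alpha$ of a cast is the sort of the hole it occupies, and
the index $\beta$ is the sort of the skeleton of its argument. By induction, $E$
and $E'$ are therefore injective, and $t_j$ is determined by $D(t_j)$ together
with its sort.

We show by induction on $t$, simultaneously for $E$ and $E'$, that the one-step
reducts of $E(t)$ are exactly the terms $E(t')$ with $t \to t'$. No rule (H2)
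applies at the root of $E(t)$, since each argument is a variable or has its root
in $\HH'$. The term $\widehat{E(t)}$ arises from $t$ by replacing the $t_j$ by
variables, with equal variables exactly for equal terms. Casts occur in no rule,
so the $\RR$-steps from $\widehat{E(t)}$ correspond exactly to the steps from $t$
at function positions of $K$. Such a step leads to a term
$K'[t_{j_1},\dots,t_{j_m}]$ for a skeleton $K'$, and this is the decomposition of
the reduct used in the definition of $E$. By Lemma~\ref{lem-hat}, the root steps
of $E(t)$ thus correspond to the steps of $t$ in $K$. Every other step of $t$ takes
place in the argument $s$ of a cast $t_j$ and leaves $K$ unchanged. By the
induction hypothesis for $E'(s)$, these steps correspond to the steps of $E(t)$
below the root.
\end{proof}

\begin{corollary}
\label{cor-casts}
Let $P$ be hereditary, component closed and qualitative. If $P$ is modular on
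$\KK$ then it is cast stable on $\KK$.
\end{corollary}

\begin{proof}
If $\RR$ has $P$ then so do $\HH$ and $\HH'$ by Lemma~\ref{lem-host}, their union
by modularity, and $\RR^{\m c}$ by Lemma~\ref{lem-alternate}.
\end{proof}

\subsection{Proofs of the Main Results}
\label{sec-proofs}

We recall Zantema's argument that persistence, even for two sorts, implies
modularity. Place two disjoint one-sorted TRSs on different sorts. The ARS of the
resulting TRS $\RR$ is the disjoint union of the two ARSs, and $\Theta(\RR)$ is
the union of the two TRSs.

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Let $P$ be persistent on $\KK$, and hence modular on $\KK$. If $\RR \in \KK$ has
$P$ then so does $\Theta(\RR)$. The TRS $\Theta(\RR^{\m c})$ is the disjoint union
of $\Theta(\RR)$ and a TRS without rules. It therefore has $P$, and $\RR^{\m c}$
embeds in it.

Conversely, let $P$ be modular and cast stable on $\KK$, and let $\RR \in \KK$
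have $P$. Form $\widetilde\RR$ for the tree cover. For a finite non-empty set
$\Gamma \subseteq G$ let $\RR_\Gamma = \bigcup_{g \in \Gamma} \RR_g$, equipped
with all variables of $\widetilde\RR$ whose sorts occur in it. Each $\RR_g$ is
isomorphic to $\RR$. By induction on the size of $\Gamma$, using
Lemmata~\ref{lem-leaf} and~\ref{lem-amalgam}, every $\RR_\Gamma$ has $P$. A rule
of $\RR_g$ with $g \notin \Gamma$ does not apply to any term of $\RR_\Gamma$.
Hence the systems $\RR_\Gamma$ form a directed family of closed subsets of
$\widetilde\RR$, and every term lies in one of them. By locality $\widetilde\RR$
has $P$. So does $\widetilde\RR\res 1$, which is isomorphic to $\Theta(\RR)$ by
Lemma~\ref{lem-cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorem~\ref{thm-exact} with Corollary~\ref{cor-casts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
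Let $P$ be persistent for finitely many sorts, and hence modular. If disjoint
two-sorted systems $\RR_1,\RR_2 \in \KK$ have $P$, then so does
$\Theta(\RR_1) \cup \Theta(\RR_2)$, in which $\RR_1 \cup \RR_2$ embeds.

Conversely, let $P$ be $2$-modular on $\KK$, and let $\RR \in \KK$ have $P$ and a
finite set $S$ of sorts. Fix $\alpha \in S$. First add a new sort $\top$ and
symbols $\m d_\gamma : \gamma \to \top$ for all $\gamma \in S$. This only adds
copies of existing components and isolated variables, so the result has $P$. Next
take the union with the TRS that has the sorts $\Sigma = \{\top,\alpha\}$, one
symbol $\m c : \top \to \alpha$, and no rules. Call this union $\QQ$. By
Lemma~\ref{lem-blocks} and $2$-modularity, $\QQ\res\Sigma$ has $P$. The contexts
$\m c(\square)$ and $\m c(\m d_\gamma(\square))$ embed the terms of every sort in
$\QQ\res\alpha$. So $\QQ$ has $P$.

Now let $h$ merge some sort $\beta \neq \alpha$ of $\QQ$ into $\alpha$. We cover
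$h$ by two copies. The set $W$ consists of $\alpha$, $\beta$, and two copies
$\gamma_1,\gamma_2$ of each other sort $\gamma$. We let $e_i(\gamma) = \gamma_i$,
and $e_1$ fixes $\alpha$ and $\beta$ whereas $e_2$ exchanges them. The map $p$
sends $\alpha$ and $\beta$ to $\alpha$, and $\gamma_i$ to $\gamma$. The two copies
of $\QQ$ have $P$ and share exactly the sorts $\alpha$ and $\beta$. By
Lemma~\ref{lem-blocks} and $2$-modularity, $\widetilde\QQ\res\{\alpha,\beta\}$ has
$P$. By Lemma~\ref{lem-cover}, $h(\QQ)\res\alpha$ has $P$. The same contexts as
before embed the other sorts in it, so $h(\QQ)$ has $P$. Repeating this step until
one sort is left shows that $\Theta(\QQ)$ has $P$, and $\Theta(\RR)$ embeds in
$\Theta(\QQ)$.
\end{proof}

\section{Applications}
\label{sec-applications}

\subsection{Persistence}

Table~\ref{tab} lists modularity theorems from the literature. Each row states
that the disjoint union of two one-sorted TRSs in the given class has the
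property if both systems have it. None of these theorems requires the signatures
or the sets of rules to be finite. Lemma~\ref{lem-standard} and
Theorem~\ref{thm-main} turn each of them into a persistence theorem.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ll}
property & class $\KK$ & modularity \\ \hline
CR & all TRSs & Toyama~\cite{T87} \\
UN & all TRSs & Middeldorp~\cite{M89} \\
SN & non-collapsing & Rusinowitch~\cite{R87} \\
SN & non-duplicating & Rusinowitch~\cite{R87} \\ \hline
completeness & left-linear & Toyama, Klop and Barendregt~\cite{TKB95} \\
NF & left-linear & Middeldorp~\cite{M90} \\
$\UNR$ & left-linear & Marchiori~\cite{Ma96}
\end{tabular}
\caption{Modularity theorems to which Theorem~\ref{thm-main} applies.}
\label{tab}
\end{table}

The upper part of the table recovers, in particular, the persistence theorems for
confluence~\cite{AT97} and termination~\cite{Z94}. We have not found the
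consequences of the lower part in the literature.

\begin{corollary}
\label{cor-ll}
Completeness, \textup{NF} and $\UNR$ are persistent for left-linear TRSs.
\qed
\end{corollary}

\subsection{Decomposition}

Persistence yields the usual decomposition by sorts. Let $\trianglerighteq$ be the
least preorder on sorts with $\alpha \trianglerighteq \alpha_i$ whenever
$f : \alpha_1 \times \dots \times \alpha_n \to \alpha$. Let $\RR^\alpha$ consist
of the sorts $\beta$ with $\alpha \trianglerighteq \beta$, the symbols with such a
result sort, and the rules of such a sort.

\begin{corollary}
\label{cor-decompose}
Let $P$ be local, qualitative and modular on $\KK$, and let $\RR \in \KK$. Then
$\Theta(\RR)$ has $P$ if and only if $\Theta(\RR^\alpha)$ has $P$ for every sort
$\alpha$.
\end{corollary}

\begin{proof}
The ARS $\RR\res\alpha$ embeds in $\Theta(\RR^\alpha)$, which embeds in
$\Theta(\RR)$. Now apply Theorem~\ref{thm-main}.
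\end{proof}

\begin{example}
\label{ex-decompose}
Take sorts $\nu,\alpha,\beta$ and symbols $\m 0,\m 1,\m 2 : \nu$, $\m a : \alpha$,
$\m f : \nu \times \nu \times \nu \to \alpha$ and
$\m g : \beta \times \nu \to \beta$. Consider the left-linear rules
\begin{align*}
\m f(\m 0,\m 1,x) &\to \m f(x,x,x) & \m g(u,\m 0) &\to u & \m 0 &\to \m 2 \\
\m f(x,y,z) &\to \m a & \m g(u,\m 2) &\to u & \m 1 &\to \m 2
\end{align*}
The system $\Theta(\RR^\alpha)$ consists of the outer columns. In it no term
rewrites to both $\m 0$ and $\m 1$, so a reduction uses the first rule at most
once at the root. Termination follows by induction on terms. The system
$\Theta(\RR^\beta)$ consists of the last two columns and is clearly terminating,
as is $\Theta(\RR^\nu)$. All critical pairs of these systems are joinable. Hence
$\Theta(\RR)$ is complete by Corollary~\ref{cor-decompose}. Note that it is both
collapsing and duplicating, and that it is not a disjoint union of smaller
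systems with rules.
\end{example}

\subsection{Layer-Preservation}

Ohlebusch~\cite{O94} showed that confluence is preserved by layer-preserving
unions, in which function symbols may be shared. This too holds for all the
properties considered here.

\begin{corollary}
Let $\RR_1,\RR_2 \in \KK$ be one-sorted TRSs over $\FF_1$ and $\FF_2$. Suppose
that every rule of $\RR_i$ either is built over $\FF_1 \cap \FF_2$ and belongs to
both systems, or has symbols of $\FF_i \setminus \FF_{3-i}$ at the roots of both
sides. Let $P$ be local, qualitative and modular on $\KK$. If $\RR_1$ and $\RR_2$
have $P$ then so does $\RR_1 \cup \RR_2$.
\end{corollary}

\begin{proof}
Let $\RR$ be the TRS with sorts $1$ and $2$ that has a separate copy of $\RR_i$ on
sort $i$. It has $P$, and so does $\RR^{\m c}$ by Corollary~\ref{cor-casts}. For a
term $t$ over $\FF_1 \cup \FF_2$ define $t^i$ as follows. A variable $x$ is mapped
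to its copy $x^i$. If $t = f(t_1,\dots,t_n)$ then $t^i = f^i(t_1^i,\dots,t_n^i)$
if $f \in \FF_i$, and $t^i = \m c_{3-i,i}(t^{3-i})$ otherwise.

Consider a step $t \to u$ that contracts $\ell\theta$ to $r\theta$, and let $j$ be
the sort that the root of this redex receives in $t^1$. The root of $\ell$ is in
$\FF_j$, so the rule belongs to $\RR_j$, and $(\ell\theta)^j \to (r\theta)^j$. If
the redex stands directly below a cast, then the root of $\ell$ is not shared.
Neither is the root of $r$, so the cast is present in $u^1$ as well. Hence
$t^1 \to u^1$. Conversely, erasing sorts and casts turns any step from $t^1$ into
a step from $t$, of which it is the lift just described. So $t \mapsto t^1$ embeds
$\RR_1 \cup \RR_2$ in $\RR^{\m c}$.
\end{proof}

\section{Related Work}
\label{sec-related}

\subsection{Modularity and Persistence}

The closest earlier result is the theorem of van de Pol~\cite{vdP92} that
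persistence of component-closed properties coincides with modularity for
many-sorted systems. For hereditary properties, Theorem~\ref{thm-two} lowers the
number of sorts in the hypothesis to two. Theorems~\ref{thm-counter},
\ref{thm-main} and~\ref{thm-exact} deal with one sort, which is the case that the
classical modularity theorems provide. Aoto and Toyama~\cite{AT97b} derive results
on non-disjoint unions from modularity results, for decompositions given by what
they call naive sort attachments. Theorem~\ref{thm-main} places no restriction on
the sort attachment.

We claim no novelty for the idea of labelling terms from the root downwards so as
to distribute them over copies of a system (Lemma~\ref{lem-cover}). It is in the
spirit of both works. The tree cover imitates the action of a free group on its
Cayley tree~\cite{S80}, and replacing subterms of the other signature by variables
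is standard in modularity proofs~\cite{T87,KMTV94}. The additional ingredients
are the passage from one shared sort to a one-sorted union in
Section~\ref{sec-blocks}, and the erasing rules (H2), which remove the remaining
many-sorted hypothesis.

\subsection{Layer Systems}

Theorem~4.6 of~\cite{FMZO15} states that a layered TRS is confluent if it is
confluent on terms of rank one, that is, on terms consisting of a single layer.
One might hope that Theorem~\ref{thm-main} extends to this setting, so that every
local, qualitative and modular property passes from rank one to all terms. This
is false.

Let $\RR_0$ be a one-sorted TRS over a signature $\FF$ that contains constants
$\m 0$ and $\m 1$. Add a fresh constant $\m e$ with the rules $\m e \to \m 0$ and
$\m e \to \m 1$. Take as layers all contexts over $\FF$, together with $\m e$. The
maximal layer at the top of a term other than $\m e$ is obtained by replacing each
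occurrence of $\m e$ by a hole. A step in this layer yields the maximal top layer
of the reduct, or a hole, and the steps from $\m e$ also yield maximal layers.
This gives conditions (W) and (C$_1$) of~\cite[Definition~3.3]{FMZO15}. The
remaining conditions are closure properties of the set of layers, which hold
because $\m e$ can be merged only with itself and with a hole. So the extended TRS
is layered. Its terms of rank one are $\m e$ and the terms over $\FF$.

\begin{example}
Let $\RR_0$ consist of $\m g(\m 0) \to \m a$, $\m g(\m 1) \to \m b$,
$\m 0 \to \m 0$ and $\m 1 \to \m 1$. On terms of rank one, the components with
more than one element are $\{\m e,\m 0,\m 1\}$,
$\{\m g^{n+1}(\m 0),\m g^n(\m a)\}$ and $\{\m g^{n+1}(\m 1),\m g^n(\m b)\}$. So
UN, $\UNR$ and NF hold on rank one. All three fail on arbitrary terms, because
$\m a \sfrom \m g(\m e) \to^* \m b$.
\end{example}

\begin{example}
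Let $\RR_0$ consist of $\m f(\m 0,\m 1,x) \to \m f(x,x,x)$,
$\m f(x,y,z) \to \m 2$, $\m 0 \to \m 2$ and $\m 1 \to \m 2$. This is one half of
Drosten's counterexample to the modularity of completeness~\cite{D89}. It is
terminating by the argument in Example~\ref{ex-decompose}. Every non-variable term
of rank one rewrites to $\m 2$, and none rewrites to a variable. So the extended
system is left-linear and complete on rank one. Nevertheless
$\m f(\m e,\m e,\m e) \to^* \m f(\m 0,\m 1,\m e) \to \m f(\m e,\m e,\m e)$.
\end{example}

In both examples a layer joins the one above it without any collapsing step,
which cannot happen with sorts. Hence the direct analogues of the layer theorem
for unique normal forms and for left-linear completeness fail. Unlike its
many-sorted special case, the layer theorem for confluence is not an instance of a
principle valid for all local, qualitative and modular properties.

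\section{Conclusion}
\label{sec-conclusion}

Modularity and persistence are different notions, but they agree on all local
qualitative properties. For such a property a modularity theorem is already a
persistence theorem, and the same holds within the classes of left-linear,
non-duplicating and non-collapsing systems. For an arbitrary local property, the
gap between the two notions is exactly stability under casts.

Three questions remain. We do not know whether closure under directed unions can
be omitted from Theorem~\ref{thm-main}. Our auxiliary systems are infinite even if
the given TRS is finite, so the reduction does not apply to modularity theorems
that are restricted to finite systems, and a finite version would be useful.
Finally, it is open which additional conditions on layer systems, beyond those
given by sorts, make every qualitative modular property pass from rank one to all
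terms.

\begin{thebibliography}{99}
\small

\bibitem{AT97}
T.~Aoto and Y.~Toyama.
Persistency of confluence.
\emph{Journal of Universal Computer Science} 3(11):1134--1147, 1997.

\bibitem{AT97b}
T.~Aoto and Y.~Toyama.
On composable properties of term rewriting systems.
In \emph{Proc.\ ALP 1997}, LNCS 1298, pages 114--128, 1997.

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{D89}
K.~Drosten.
\emph{Termersetzungssysteme}.
Informatik-Fachberichte 210, Springer, 1989.

\bibitem{FMZO15}
B.~Felgenhauer, A.~Middeldorp, H.~Zankl and V.~van Oostrom.
Layer systems for proving confluence.
\emph{ACM Transactions on Computational Logic} 16(2), 2015.
arXiv:1404.1225.

\bibitem{KMTV94}
J.~W.~Klop, A.~Middeldorp, Y.~Toyama and R.~de Vrijer.
Modularity of confluence: A simplified proof.
\emph{Information Processing Letters} 49:101--109, 1994.

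\bibitem{Ma96}
M.~Marchiori.
On the modularity of normal forms in rewriting.
\emph{Journal of Symbolic Computation} 22(2):143--154, 1996.

\bibitem{M89}
A.~Middeldorp.
Modular aspects of properties of term rewriting systems related to normal forms.
In \emph{Proc.\ RTA 1989}, LNCS 355, pages 263--277, 1989.

\bibitem{M90}
A.~Middeldorp.
\emph{Modular Properties of Term Rewriting Systems}.
PhD thesis, Vrije Universiteit Amsterdam, 1990.

\bibitem{MO00}
A.~Middeldorp and H.~Ohsaki.
Type introduction for equational rewriting.
\emph{Acta Informatica} 36(12):1007--1029, 2000.

\bibitem{N42}
M.~H.~A.~Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics} 43(2):223--243, 1942.

\bibitem{O94}
E.~Ohlebusch.
\emph{Modular Properties of Composable Term Rewriting Systems}.
PhD thesis, Universit\"at Bielefeld, 1994.

\bibitem{vO07}
V.~van Oostrom.
Random descent.
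In \emph{Proc.\ RTA 2007}, LNCS 4533, pages 314--328, 2007.

\bibitem{vdP92}
J.~van de Pol.
\emph{Modularity in Many-Sorted Term Rewriting Systems}.
Master's thesis, Utrecht University, 1992.

\bibitem{R87}
M.~Rusinowitch.
On termination of the direct sum of term-rewriting systems.
\emph{Information Processing Letters} 26(2):65--70, 1987.

\bibitem{S80}
J.-P.~Serre.
\emph{Trees}.
Springer, 1980.

\bibitem{T87}
Y.~Toyama.
On the Church--Rosser property for the direct sum of term rewriting systems.
\emph{Journal of the ACM} 34(1):128--143, 1987.

\bibitem{TKB95}
Y.~Toyama, J.~W.~Klop and H.~P.~Barendregt.
Termination for direct sums of left-linear complete term rewriting systems.
\emph{Journal of the ACM} 42(6):1275--1304, 1995.

\bibitem{Z94}
H.~Zantema.
Termination of term rewriting: Interpretation and type elimination.
\emph{Journal of Symbolic Computation} 17(1):23--50, 1994.

\end{thebibliography}

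\end{document}
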